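\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\loss}{\mbox{\sc Loss}}
\newcommand{\gain}{\mbox{\sc Gain}}
\newcommand{\eff}{\mbox{\sc Eff}}
\newcommand{\rev}{\mbox{\sc Rev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\cb}{c_{\mathrm{BIC}}}
\newcommand{\cd}{c_{\mathrm{DSIC}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Efficiency of Revenue-Optimal Multi-Item Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many extra bidders a revenue maximizing seller of $m$ different items needs in order to create as much welfare as the efficient mechanism creates with $k$ bidders. Values are independent and have monotone hazard rates. For one item, Aggarwal, Goel and Mehta showed that the answer is $\Theta(\log k)$. We show that for every $m\ge2$ it is
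\[
\Theta\big(k^{2/3}\min\{k,m\}^{1/3}\big).
\]
A second item therefore raises the answer exponentially. Both the upper and the lower bound hold for additive bidders, for unit-demand bidders, and for bidders who are additive subject to any downward-closed constraint.

This jump is caused by Bayesian incentives. If the seller optimizes over dominant-strategy mechanisms, then $O(\log k+\min\{k,m\})$ extra bidders suffice, and this is tight for additive bidders. Finally, with $n\ge10m$ bidders and no extra ones, a revenue-optimal mechanism of either kind loses an $O(m/(n\log n))$ fraction of the optimal welfare, and this rate is also tight. The proofs need no description of the optimal mechanism.
\end{abstract}

\section{Introduction}

An auction can be judged by the seller's revenue or by its efficiency, which is the total value it creates. The VCG mechanism maximizes the second objective, and a seller who maximizes the first generally gives up some of the second. One way to measure the conflict is to count the bidders needed to make up for it. For one item, VCG needs one extra bidder to match the optimal revenue~\cite{BK}. In the other direction, Aggarwal, Goel and Mehta~\cite{AGM} proved that Myerson's auction~\cite{Myerson} needs $\Theta(\log k)$ extra bidders to match the efficiency of VCG with $k$ bidders, if values have a monotone hazard rate.

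Their analysis uses the fact that the optimal auction is known, and that its only inefficiency is a reserve price. Neither is true when several different items are for sale. Optimal mechanisms may then use lotteries and infinite menus~\cite{DDT}, and the seller can gain by giving an item to the wrong bidder as part of a bundle~\cite{JMM}. The revenue of VCG has nevertheless been compared with the optimum in this setting, with tight bounds for additive bidders~\cite{EFFTW,BW,DRWX}. In this paper we settle the other comparison, which concerns the efficiency of the optimal mechanism.

For $2\le m\le k$ items the answer is $\Theta(k^{2/3}m^{1/3})$ extra bidders. Here is an informal reason for the exponents. Let each value be exponential, truncated so that the top value has probability $p\gg1/k$. Suppose that nobody has the top value for some item. VCG then finds a bidder within about $1/(kp)$ of the top. A revenue maximizer prefers a bidder who is a constant below the top, provided that he is also near the top on another item. Such a bidder exists with probability about $kmp^2$. This misallocation is the larger of the two losses once $p$ exceeds $(k^2m)^{-1/3}$, and it takes $1/p$ extra bidders to make the whole event noticeably rarer.

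\subsection{Model}

There is one seller with $m\ge2$ items. Bidder $i$ has value $v_{ij}\ge0$ for item $j$. All values are independent, and $v_{ij}$ has distribution $D_j$. A downward-closed family $\I\subseteq2^{[m]}$ containing all singletons describes the sets of items that a bidder can use. His value for a set $S$ is
\[
\max\Big\{\sum_{j\in S'}v_{ij}\ :\ S'\subseteq S,\ S'\in\I\Big\}.
\]
Bidders are \emph{additive} if $\I=2^{[m]}$, and \emph{unit-demand} if $\I$ has no set of size two.

Each $D_j$ has a \emph{monotone hazard rate} (MHR), meaning that $\Pr[v_{ij}\ge x]$ is log-concave in $x$. This allows an atom at the top of the support. Equivalently,
\[
v_{ij}=\psi_j(z_{ij}),
\]
where the \emph{scores} $z_{ij}$ are independent exponential variables of mean $1$, and $\psi_j:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing and concave. We write $\psi_j'$ for the right derivative.

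Mechanisms may be randomized, and utilities are quasilinear. Every type must have nonnegative expected utility. We write $\eff(M)$ for the expected total value of the allocation of $M$, and $\rev(M)$ for its expected revenue. The bidders' total expected utility is $U(M)=\eff(M)-\rev(M)$. The efficiency of VCG with $k$ bidders is $W(k)$. All hidden constants are absolute.

\subsection{Optimal Auctions: Bayesian and Dominant-Strategy}

A mechanism is \emph{Bayesian incentive compatible} (BIC) if truthful reporting maximizes each bidder's expected utility when the others are truthful. It is \emph{dominant-strategy incentive compatible} (DSIC) if this holds for all fixed reports of the others. With one item the two classes have the same optimal revenue. With several items they need not, so there are two questions.

\begin{definition}[Extra bidders]
Let $\cb(k,\I)$ be the least $c\ge0$ with the following property. For all MHR distributions $D_1,\dots,D_m$ and all $n\ge k+c$, every revenue-optimal BIC mechanism $M$ for $n$ bidders has $\eff(M)\ge W(k)$. Define $\cd(k,\I)$ in the same way, with optimality among DSIC mechanisms.
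\end{definition}

We prove each bound for all mechanisms that earn at least as much as some explicit mechanism. It therefore does not matter which optimum the seller picks. If the optimum is not attained, the bounds apply to all mechanisms whose revenue is close enough to the supremum.

\subsection{Related Work}

Aggarwal, Goel and Mehta~\cite{AGM} introduced the question. Besides the single-item bound, they gave an upper bound for identical items. They also showed that regularity in place of MHR permits no finite bound, and noted that Myerson's auction with $n$ MHR bidders loses at most a $(1-1/e)^n$ fraction of the optimal welfare. Abhishek and Hajek~\cite{AH} bounded this fraction for finite supports, and Kleinberg and Yuan~\cite{KY} compared optimal revenue with optimal welfare. All of these results concern single-parameter bidders.

For several items, Roughgarden, Talgam-Cohen and Yan~\cite{RTY} and Eden et al.~\cite{EFFTW} bounded the number of extra bidders that VCG needs to match a revenue benchmark. Against the BIC optimum, with additive bidders and $2\le m\le k$ regular items, this number is $\Theta(\sqrt{km})$~\cite{BW,DRWX}. Beyhaghi et al.~\cite{BCFLW} showed that, for additive MHR bidders, VCG with $O(k)$ extra bidders has revenue at least $W(k)$, and that this order is necessary. Since efficiency is at least revenue, their theorem gives $O(k)$ for our question. The reduction in~\cite{EFFTW} turns this into $O(k+m)$ for general $\I$. To our knowledge, these bounds and the $\Omega(\log k)$ bound of~\cite{AGM} were the best available.

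We use several earlier ideas. Lemma~\ref{lem:rent} is a form of the duality bound of Cai, Devanur and Weinberg~\cite{CDW}, and the choice of a favorite item by quantile is from~\cite{EFFTW}. The analysis of matching auctions builds on~\cite{RTY}. Our Bayesian lower bound uses an effect found by Derakhshan et al.~\cite{DRWX} for truncated equal-revenue distributions: a bidder with two top values needs compensation for only one of his two downward deviations. The mechanism in Lemma~\ref{lem:bundle} is a mixed bundling auction of Jehiel, Meyer-ter-Vehn and Moldovanu~\cite{JMM}, who showed that such auctions can earn more than VCG.

\subsection{Our Results}

\begin{itemize}
\item \emph{Bayesian Upper Bound (Theorem~\ref{thm:bic-ub}):} For every $\I$, $\cb(k,\I)=O(k^{2/3}\min\{k,m\}^{1/3})$.

\item \emph{Bayesian Lower Bound (Theorem~\ref{thm:bic-lb}):} For every $\I$ and all $k$ above an absolute constant, $\cb(k,\I)=\Omega(k^{2/3}\min\{k,m\}^{1/3})$. In the hard instance, Myerson's auction for any one item is fully efficient.

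\item \emph{Dominant strategies (Theorems~\ref{thm:dsic-ub} and~\ref{thm:dsic-lb}):} For every $\I$, $\cd(k,\I)=O(\log k+\min\{k,m\})$. We prove a matching lower bound for additive bidders. With two items, the two classes of mechanisms thus need $\Theta(k^{2/3})$ and $\Theta(\log k)$ extra bidders.

\item \emph{No extra bidders (Theorem~\ref{thm:ratio}):} With $n\ge10m$ bidders, an optimal mechanism of either class has efficiency at least $(1-O(m/(n\log n)))W(n)$. For $n\ge1000m$, additive bidders with shifted exponential values attain this rate of loss.
\end{itemize}

\subsection*{Outline of the paper}

Section~\ref{sec:setup} bounds the bidders' utility and the optimal revenue from below. Section~\ref{sec:bic} combines the two and proves the Bayesian results. Section~\ref{sec:dsic} treats dominant strategies, and Section~\ref{sec:ratio} treats equal numbers of bidders. Section~\ref{sec:many} proves the lemma that covers markets with many items.

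\section{Basic Setup}\label{sec:setup}

Let there be $n$ bidders. Write $z_j^*=\max_iz_{ij}$ and $\Wb(n)=\sum_j\E\psi_j(z_j^*)$. Then $W(n)\le\Wb(n)$, with equality for additive bidders. Whenever $z$ is a score, $q$ denotes $e^{-z}$. Since $z_j^*$ has distribution function $(1-q)^n$,
\begin{align}
\Wb(n)&=\sum_j\Big(\psi_j(0)+\int_0^\infty\psi_j'(z)\big(1-(1-q)^n\big)\,dz\Big),\label{eq:W}\\
\Lambda(n)&:=\sum_j\E\psi_j'(z_j^*)=\sum_j\int_0^\infty\psi_j'(z)\,nq(1-q)^{n-1}\,dz.\label{eq:Lambda}
\end{align}
Exactly one of the $n$ scores for an item exceeds $z$ with probability $nq(1-q)^{n-1}$. So the second-highest values of the items have expected sum $\Wb(n)-\Lambda(n)$.

When a truthful bidder $i$ receives a set, fix a best subset of it in $\I$, and let $x_{ij}$ indicate that $j$ is in this subset. We then say that $i$ \emph{uses} $j$. Thus $\sum_ix_{ij}\le1$ and $\eff(M)=\E\sum_{i,j}x_{ij}v_{ij}$.

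\begin{definition}[Labeling]
A labeling gives each bidder $i$ at most one item $\ell_i$, as a function of the scores, in such a way that raising $z_{ij}$ preserves the event $\ell_i=j$. It is \emph{local} if $\ell_i$ depends only on $i$'s own scores $z_i$.
\end{definition}

For example, labeling each bidder by his \emph{favorite} item, the one with his highest score, is local.

\begin{lemma}\label{lem:rent}
Suppose that $M$ is BIC and the labeling is local, or that $M$ is DSIC. Then
\[
U(M)\ge\sum_{i,j}\E\big[x_{ij}\,\psi_j'(z_{ij})\,\one\{\ell_i=j\}\big].
\]
\end{lemma}
\begin{proof}
Consider the BIC case. Let $u(z_i)\ge0$ be the expected utility of bidder $i$, and let $\bar x_j=\E[x_{ij}\mid z_i]$. A bidder can imitate another type and use the same items as that type. So $\bar x$ is a subgradient of his utility as a function of his values. Hence, along each coordinate line, $u$ is nondecreasing and absolutely continuous, with $\partial_ju=\bar x_j\psi_j'$ almost everywhere.

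Fix his scores other than $z_{ij}$. The event $\ell_i=j$ is empty or a half-line with some endpoint $s$, and
\[
\int_s^\infty u\,e^{-z}\,dz=u(s)e^{-s}+\int_s^\infty\partial_ju\,e^{-z}\,dz\ge\int_s^\infty\bar x_j\psi_j'\,e^{-z}\,dz.
\]
The events $\ell_i=j$ are disjoint and $u\ge0$, so summing proves the claim. In the DSIC case, fix the other bidders' scores $z_{-i}$ and apply the argument to $u(z_i;z_{-i})-u(0;z_{-i})\ge0$. The subtracted term has nonnegative expectation.
\end{proof}

The \emph{matching auction} is VCG restricted to allocations that give each bidder at most one item. It is DSIC for every $\I$, and was used for this reason in~\cite{EFFTW}. Part (a) below is from~\cite{RTY}. Part (b) is a refinement that stays accurate when $\Lambda(n)$ is exponentially small.

\begin{lemma}\label{lem:match}
Consider the matching auction with $n>m$ bidders.
\begin{enumerate}
\item[(a)] Its revenue is at least the sum over $j$ of the expected second-highest of $n-m+1$ draws from $D_j$.
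\item[(b)] If $n\ge10m$, its revenue is at least $\Wb(n)-(1+O(m/n))\Lambda(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The revenue is a Lipschitz function of the values. By adding $\eta z$ to each $\psi_j$ and letting $\eta\to0$, we may assume that values are positive and that optimal matchings are unique in all submarkets. The VCG prices $\pi_j$ are Walrasian~\cite{Leonard}: every bidder gets an option that he most prefers at these prices. In particular, $\pi_j$ is at least every loser's value for $j$. By the usual alternating path argument, adding an item adds one bidder to the set of winners, and adding a bidder creates no new winner except possibly himself. Put $n'=n-m+1$.

(a) Solve the market without item $j$. The $n'$ losers have independent values for $j$, and at most one of them wins in the full market.

(b) Let $s_j$ be the second-highest value for $j$, and suppose that $\pi_j<s_j$. One of the two highest bidders for $j$, say $i$, does not win $j$. He must win an item $l$ with $v_{il}-\pi_l\ge v_{ij}-\pi_j\ge s_j-\pi_j$. Therefore
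\begin{equation}\label{eq:pairs}
\sum_j(s_j-\pi_j)^+\le\sum_i\sum_{j<l}\min\{(v_{ij}-\pi_j)^+,(v_{il}-\pi_l)^+\}.
\end{equation}
Fix $i,j,l$, and solve the market without bidder $i$ and items $j,l$. At most two of its $n'$ losers win in the full market. Let $t_j$ and $t_l$ be their third-highest scores for $j$ and $l$. Then $\pi_j\ge\psi_j(t_j)$ and $\pi_l\ge\psi_l(t_l)$, and $t_j,t_l,z_{ij},z_{il}$ are independent. If $t_l\le t_j$, the minimum in~\eqref{eq:pairs} is at most
\[
\int_0^\infty\psi_j'(z)\,\one\{t_j<z<z_{ij}\}\,\one\{t_l<z,\ t_l<z_{il}\}\,dz.
\]
Otherwise the same bound holds with $j$ and $l$ exchanged.

Let $B(q)=\Pr[\mathrm{Bin}(n',q)\le3]$. The first indicator has expectation at most $qB(q)$. The second says that $i$ is in the top three of $n'+1$ scores whose fourth-highest is below $z$. Ranks are independent of order statistics, so its expectation is at most $3B(q)/(n'+1)$.

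Since $n\ge20$ and $n'\ge0.9n+1$, a random set of $\lceil n/2\rceil$ of the $n'$ bidders avoids any given three with probability $\Omega(1)$. Hence $B(q)=O((1-q)^{n/2})$. The expectation of~\eqref{eq:pairs} is thus at most
\[
O(m)\sum_j\int_0^\infty\psi_j'(z)\,q(1-q)^n\,dz\le O(m/n)\,\Lambda(n).\qedhere
\]
\end{proof}

The last lemma of this section is proved in Section~\ref{sec:many}. It extends the additive result of~\cite{BCFLW} to every $\I$.

\begin{lemma}\label{lem:linear}
If $n\ge3000k$, some DSIC mechanism for $n$ bidders has revenue at least $W(k)$. Hence every optimal mechanism $M$ of either class has $\eff(M)\ge\rev(M)\ge W(k)$.
\end{lemma}

\section{Selling with Bayesian incentives}\label{sec:bic}

Let $M$ be a mechanism for $n=k+c$ bidders, and define
\[
\gain=\Wb(n)-\Wb(k),\qquad\loss=\Wb(n)-\eff(M).
\]
If $\gain\ge\loss$, then $\eff(M)\ge\Wb(k)\ge W(k)$.

\subsection{The expression $\gain-\loss$}

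We bound both terms by integrals against $\psi_j'$, so that they can be compared pointwise. We have
\[
(1-q)^k-(1-q)^n=q(1-q)^{n-1}\sum_{s=0}^{c-1}(1-q)^{-s}.
\]
Using~\eqref{eq:W}, the bound $(1-q)^{-s}\ge e^{sq}$ and the AM--GM inequality, we get
\begin{equation}\label{eq:gain}
\gain\ge\sum_j\int_0^\infty\psi_j'(z)\,q(1-q)^{n-1}\cdot c\,e^{(c-1)q/2}\,dz.
\end{equation}

Call bidder $i$ a \emph{contender} for $j$ if $z_{ij}>z_j^*-2$. Given $z_j^*=z$, the expected number of contenders is at most $1+e^2nq$. For a given labeling, call item $j$ \emph{bad} if $z_j^*<2$ or some contender for $j$ is not labeled $j$. Let $\beta_j(z)=\Pr[j\text{ is bad}\mid z_j^*=z]$. The next lemma rests on the fact that misallocating an item that is not bad destroys at least twice as much value as it saves in bidder utility.

\begin{lemma}\label{lem:loss}
Let $n\ge10m$, and let $M$ and the labeling be as in Lemma~\ref{lem:rent}. If $M$ earns at least as much as the matching auction, then
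\[
\loss\le\sum_j\int_0^\infty\psi_j'(z)\,q(1-q)^{n-1}\big(2n\beta_j(z)+O(m)\big)\,dz.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rent}, $\loss+2U(M)\ge\sum_j\E X_j$, where
\[
X_j=\psi_j(z_j^*)-\sum_ix_{ij}v_{ij}+2\sum_ix_{ij}\psi_j'(z_{ij})\one\{\ell_i=j\}\ \ge0.
\]
If $j$ is not bad, concavity gives $X_j\ge2\psi_j'(z_j^*)$ in each of three cases. If nobody uses $j$, then $\psi_j(z_j^*)\ge2\psi_j'(z_j^*)$, because $z_j^*\ge2$. If a non-contender $i$ uses it, then $\psi_j(z_j^*)-v_{ij}\ge2\psi_j'(z_j^*)$. If a contender $i$ uses it, then $\ell_i=j$ and $\psi_j'(z_{ij})\ge\psi_j'(z_j^*)$. Hence
\[
\loss+2U(M)\ge2\Lambda(n)-2\sum_j\E\big[\psi_j'(z_j^*)\beta_j(z_j^*)\big].
\]
On the other hand, Lemma~\ref{lem:match}(b) gives
\[
\loss+U(M)=\Wb(n)-\rev(M)\le(1+O(m/n))\Lambda(n).
\]
Subtract the first inequality from twice the second, and use~\eqref{eq:Lambda}.
\end{proof}

\subsection{Upper bound on the number of extra bidders}

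Label each bidder by his favorite item. Given $z_j^*=z$, a contender for $j$ has a different favorite only if another of his scores exceeds $z-2$. This has probability at most $(m-1)e^2q$. Also $\one\{z<2\}\le e^2q$. So $\beta_j(z)=O(mq(1+nq))$. By Lemma~\ref{lem:loss}, if $n\ge10m$, every BIC mechanism that earns at least as much as the matching auction satisfies
\begin{equation}\label{eq:bicloss}
\loss\le C_1m\sum_j\int_0^\infty\psi_j'(z)\,q(1-q)^{n-1}(1+nq)^2\,dz
\end{equation}
for an absolute constant $C_1$. For $2\le c\le n$,
\[
c\,e^{(c-1)q/2}\ge c\,(1+cq/8)^2\ge\frac{c^3}{64n^2}(1+nq)^2.
\]
By~\eqref{eq:gain}, $\gain\ge\loss$ as soon as $c^3\ge64C_1n^2m$.

Now let $c\ge Ck^{2/3}\min\{k,m\}^{1/3}$ for a large constant $C$. If $n\ge3000k$, Lemma~\ref{lem:linear} applies. Otherwise $c<3000k$, which forces $m\le k/10$. Then $n\ge10m$ and $c^3\ge C^3k^2m\ge64C_1n^2m$. This gives our first theorem.

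\begin{theorem}[Bayesian Upper Bound]\label{thm:bic-ub}
For all $k$, all $m\ge2$ and all $\I$,
\[
\cb(k,\I)=O\big(k^{2/3}\min\{k,m\}^{1/3}\big).
\]
\end{theorem}

\subsection{Lower bound on the number of extra bidders}

We construct a mechanism with high revenue, and then show that any mechanism earning as much must be inefficient. Assume for now that $k/m$ exceeds a large absolute constant. Put
\[
p=\frac{13}{(k^2(m-1))^{1/3}},\qquad\lambda=kp=13\Big(\frac{k}{m-1}\Big)^{1/3},\qquad\theta=k(m-1)p^2=\frac{13^3}{\lambda}.
\]
Fix any $n$ with $k\le n\le k+1/p$, and let $\varepsilon=(1-p)^n\le e^{-\lambda}$. In this subsection $o(\cdot)$ refers to $\lambda\to\infty$, uniformly in $k,m,n$. Note that $mp=O(\lambda^{-2})$ and $n/k=1+O(1/\lambda)$.

Let $T=\ln(1/p)$, and take $\psi_j(z)=1+\min\{z,T\}$ for every item. All virtual values are nonnegative, so Myerson's auction for one item is efficient. The top value is $H=1+T$. We call $d_{ij}=H-v_{ij}$ the \emph{depth} of bidder $i$ on item $j$. Thus $\Pr[d_{ij}\le s]=pe^s$ for $0\le s\le T$.

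Set aside $n_0=\lfloor1/(\lambda p)\rfloor$ \emph{backup} bidders, and call the other $n_1=n-n_0$ bidders \emph{main}. Order each main bidder's items by increasing reported depth, breaking ties uniformly at random. This defines his \emph{first} and \emph{second} items. The following terms refer to main bidders only.
\begin{itemize}
\item A bidder is a \emph{bundler} if the depths of his first and second items sum to at most $1/2$.
\item A bidder \emph{holds} $j$ if $j$ is his first item and has depth $0$.
\item A bidder \emph{claims} $j$ if he is a bundler and $j$ is his second item.
\item An item is \emph{open to} a bidder if no other bidder holds or claims it.
\end{itemize}
Let $\tau$ and $\chi$ be the probabilities that a truthful bidder holds, respectively claims, a given item. By symmetry, $\chi$ is also the probability that he is a bundler with a given first item. For $j\ne l$, let $y_0$ be the probability that $j$ is open to a given bidder and $l$ is not. Define $\kappa\in[0,1]$ and $y$ by
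\[
y=(1-\kappa)y_0=\kappa(1-\chi)^{n_1-1}.
\]

\begin{definition}[Mechanism $M^\circ$]
With probability $1-\kappa$, apply rules A1 and A2. Otherwise apply rule B. In both cases, finish with rules C and D.
\begin{itemize}
\item[A1.] Suppose that bidder $i$'s first item $l$ is open to him. Let $r_l$ be the minimum of $1$ and the depths on $l$ of the other bidders whose first item is $l$. If $d_{il}<r_l$, he gets $l$ at price $H-r_l$.
\item[A2.] If a bundler's second item is open to him and his first is not, he gets the second at price $H-1/2$.
\item[B.] A bundler gets his first item at price $H$ if no other bundler has the same first item.
\item[C.] Each unsold item that is held by a non-bundler goes to one such bidder at price $H$.
\item[D.] The remaining items are sold to the backup bidders by the matching auction.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:valid}
$M^\circ$ is feasible, BIC and individually rational for every $\I$.
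\end{lemma}
\begin{proof}
Rules A1 and B sell an item at most once. An item sold by A2 is claimed by its buyer, so it is open to nobody else. A bidder cannot win under both A1 and A2, and a non-bundler can win only his first item. The allocation is therefore a matching, and $\I$ plays no role. Backup bidders cannot affect which items reach rule D, so truthful reporting is optimal for them and gives nonnegative utility.

Consider a main bidder with true depths $d_1,\dots,d_m$, when the others are truthful. His expected utility has three parts.

If his report has first item $l$, rule A1 gives him at most $(1-\kappa)\E[\one\{l\text{ is open}\}(r_l-d_l)^+]$, with equality if he reports $d_l$ truthfully. By symmetry, this is the same nonincreasing function of $d_l$ for every $l$. So the truth maximizes it.

Rules A2 and B give him $0$ if he reports as a non-bundler. If he reports as a bundler with first item $l$ and second item $j$, he gets each of the two with probability $y$, and his utility is $y(1/2-d_l-d_j)$. The truth maximizes this part as well.

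Rule C gives him at most $0$, and exactly $0$ if he is truthful. All three parts are nonnegative under the truth.
\end{proof}

\begin{lemma}\label{lem:revenue}
For large $\lambda$, $\ mH-\rev(M^\circ)\le m\varepsilon\,(1-\theta/10+3/\lambda)$.
\end{lemma}
\begin{proof}
We have $\tau=(1-(1-p)^m)/m$, so $p-(m-1)p^2/2\le\tau\le p$. For $b\le T$, two independent depths sum to at most $b$ with probability
\[
p\cdot pe^b+\int_0^bpe^s\cdot pe^{b-s}\,ds=(1+b)e^bp^2.
\]
Take $b=1/2$ and sum over pairs of items. The sum is an upper bound on $m\chi$, the probability of being a bundler. It becomes a lower bound if we also require all other depths to exceed $1/2$, which costs a factor $1-O(mp)$. Hence
\[
n_1\chi=\zeta\theta+o(1/\lambda),\qquad\text{where }\zeta=\tfrac34\sqrt e>1.23.
\]
An item is open to a given bidder with probability $\omega=(1-\tau-\chi)^{n_1-1}$. Since $n_0p=1/\lambda+o(1/\lambda)$,
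\begin{equation}\label{eq:omega}
\omega\le(1-p)^{n_1-1}e^{-(n_1-1)(\tau+\chi-p)}\le\varepsilon\Big(1+\frac1\lambda-\Big(\zeta-\frac12\Big)\theta+o(1/\lambda)\Big).
\end{equation}
Fix an item $j$, and call $H$ minus its price its \emph{shortfall}. Rules B and C cause no shortfall. We bound the expected shortfall due to each other rule.

\emph{Rule A1.} For $s\in[0,1]$, a bidder has first item $j$ at depth at most $s$ with probability $t(s)=(1-(1-pe^s)^m)/m$. We have $t(0)=\tau$, $t(s)\le pe^s$ and $t'(s)\ge pe^s(1-emp)$. Therefore
\[
1+n_1t(s)\le\big(1+1/\lambda+o(1/\lambda)\big)\,n_1t'(s).
\]
If A1 sells $j$ with shortfall above $s$, then nobody claims $j$, and at most one bidder has first item $j$ at depth at most $s$. The expected shortfall is thus at most
\[
\int_0^1(1+n_1t(s))\,(1-\chi-t(s))^{n_1-1}\,ds\le\big(1+1/\lambda+o(1/\lambda)\big)\,\omega.
\]

\emph{Rule A2.} The expected shortfall is at most $n_1\chi\omega/2=(\zeta\theta/2+o(1/\lambda))\,\omega$.

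\emph{Rule D.} Item $j$ reaches this rule only if no non-bundler holds it. Among any fixed $n_1-2$ main bidders, this has probability at most $(1-\tau+\chi)^{n_1-2}=O(\varepsilon)$. Since $y_0\le\omega$, we have $\kappa=O(\varepsilon)$. So the probability that rule B is applied and $j$ reaches rule D is $O(\varepsilon^2)$. When A1 and A2 are applied and no non-bundler holds $j$, there are three cases.
\begin{itemize}
\item At least two bundlers hold or claim $j$. This has probability at most $\binom{n_1}{2}(2\chi)^2\,O(\varepsilon)=O(\theta^2\varepsilon)$.
\item Exactly one bundler holds or claims $j$, so that $j$ is open to him. If he holds it, he buys it by A1. If he claims it, he buys it by A2 unless his first item is open too. This exception has probability at most $n_1\chi(1-2\tau)^{n_1-1}=O(\varepsilon^2)$.
\item Nobody holds or claims $j$. Then A1 sells it unless nobody has first item $j$ at depth below $1$. This exception has probability at most $(1-t(1))^{n_1}\le(1-2p)^{n_1}=O(\varepsilon^2)$.
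\end{itemize}
So $j$ reaches rule D with probability $O(\varepsilon/\lambda^2)$. The set of such items is independent of the backup bidders' values. Let $n'=n_0-m+1$, so that $n'p\ge1/(2\lambda)$. We use Lemma~\ref{lem:match}(a) and the bound $\Pr[\mathrm{Bin}(n',x)\le1]\le2/(n'x)$. The expected shortfall per item in rule D is at most
\[
\int_0^T\Pr[\mathrm{Bin}(n',pe^s)\le1]\,ds\le\int_0^\infty\min\{1,4\lambda e^{-s}\}\,ds=1+\ln(4\lambda).
\]
Rule D therefore contributes $\varepsilon\cdot o(1/\lambda)$ per item.

Adding the three bounds and using~\eqref{eq:omega}, the expected shortfall per item is at most
\[
\varepsilon\Big(1+\frac2\lambda-\frac{\zeta-1}{2}\,\theta+o(1/\lambda)\Big).
\]
The lemma follows because $(\zeta-1)/2>1/10$.
\end{proof}

\begin{lemma}\label{lem:ineff}
For large $\lambda$, every BIC mechanism $M$ for $n$ bidders with $\rev(M)\ge\rev(M^\circ)$ has $\eff(M)<W(k)$.
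\end{lemma}
\begin{proof}
Let $L=mH-\eff(M)$. Lemma~\ref{lem:rent}, with favorites as labels, gives
\[
U(M)+30L\ge\sum_j\E\Big[30\Big(H-\sum_ix_{ij}v_{ij}\Big)+\sum_ix_{ij}\one\{d_{ij}>0,\ \ell_i=j\}\Big].
\]
The expression in brackets is nonnegative. Suppose that nobody has depth $0$ on $j$, and that every bidder with depth at most $1/30$ on $j$ has favorite $j$. Then the expression is at least $1$, whether $j$ is unused, used at depth above $1/30$, or used at a smaller depth. This event has probability at least
\[
\Big(1-p-p(e^{1/30}-1)\cdot(m-1)pe^{1/30}\Big)^n\ge\varepsilon(1-\theta/20)
\]
for large $\lambda$, because $e^{1/30}(e^{1/30}-1)<0.036$. Hence $U(M)+30L\ge m\varepsilon(1-\theta/20)$. Lemma~\ref{lem:revenue} bounds $U(M)+L=mH-\rev(M)$ from above. Subtracting,
\[
L\ge\frac{m\varepsilon}{29}\Big(\frac{\theta}{20}-\frac3\lambda\Big)>\frac{3m\varepsilon}{\lambda}.
\]
With $k$ bidders, we can give each item in turn to the best bidder who has no item yet. There are always at least $k-m+1$ such bidders. Since $n-k\le1/p$,
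\[
mH-W(k)\le m\int_0^T(1-pe^s)^{k-m+1}\,ds\le m\,\frac{(1-p)^{k-m+2}}{(k-m+2)p}\le(e+o(1))\frac{m\varepsilon}{\lambda}<L.\qedhere
\]
\end{proof}

So there is an absolute $\gamma>0$ such that $\cb(k,\I)>\lfloor(k^2(m-1))^{1/3}/13\rfloor$ whenever $2\le m\le\gamma k$. If $m>\gamma k\ge2$, use the construction on $\lfloor\gamma k\rfloor$ items and give the other items value $0$. This yields $\Omega(k)$ and completes the lower bound.

\begin{theorem}[Bayesian Lower Bound]\label{thm:bic-lb}
For all $k$ above an absolute constant, all $m\ge2$ and all $\I$,
\[
\cb(k,\I)=\Omega\big(k^{2/3}\min\{k,m\}^{1/3}\big).
\]
\end{theorem}

\section{Extension to dominant strategies}\label{sec:dsic}

In this section $y_{ij}=\max_{i'\ne i}z_{i'j}$. The variable $e^{-y_{ij}}$ is the minimum of $n-1$ uniform variables on $[0,1]$. Its mean is $1/n$ and its second moment is $2/(n(n+1))$.

\subsection{Upper bound on the number of extra bidders}

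For a DSIC mechanism, a bidder's label may depend on the others, and we use this to label him by the item with the weakest competition. Among the items $l$ with $z_{il}>y_{il}-2$, let $\ell_i$ be the one with the smallest $y_{il}$. If there is no such item, $i$ has no label. Raising $z_{ij}$ preserves $\ell_i=j$, so this is a labeling.

Condition on the scores for item $j$, with $z_j^*=z$. If a contender $i$ for $j$ is not labeled $j$, then some $l\ne j$ has $y_{il}\le y_{ij}\le z$ and $z_{il}>y_{il}-2$. For a given $l$, this has probability at most
\[
e^2\,\E\big[e^{-y_{il}}\one\{y_{il}\le z\}\big]=e^2\int_q^1t\,(n-1)(1-t)^{n-2}\,dt\le\frac{e^2}{n}(1+nq)(1-q)^{n-1}.
\]
Sum over $l$ and over the contenders. Since $(1+nq)^2(1-q)^{n-1}=O(1)$,
\[
\beta_j(z)\le\one\{q>e^{-2}\}+O(m/n).
\]
By~\eqref{eq:gain} and Lemma~\ref{lem:loss}, an optimal DSIC mechanism for $n\ge10m$ bidders has $\gain\ge\loss$ if
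\[
c\,e^{(c-1)q/2}\ge2n\,\one\{q>e^{-2}\}+O(m)\qquad\text{for all }q\in(0,1).
\]
This holds when $c$ is at least a large constant times $m+\log n$.

Let $c\ge C(\log k+\min\{k,m\})$ with $C$ large. If $n\ge3000k$, Lemma~\ref{lem:linear} applies. Otherwise $m\le k/10$ and $\log n=O(\log k)$, so the condition above holds. We obtain the following.

\begin{theorem}[Dominant-Strategy Upper Bound]\label{thm:dsic-ub}
For all $k$, all $m\ge2$ and all $\I$,
\[
\cd(k,\I)=O(\log k+\min\{k,m\}).
\]
\end{theorem}

\subsection{Lower bound on the number of extra bidders}

In the next two lemmas, bidders are additive, $\psi_j(z)=1+z$ for all $j$, and $n\ge1000m$. Put $\rho=(m-1)/n$. VCG has $\loss=0$ and $U=\Lambda(n)=m$.

\begin{lemma}\label{lem:bundle}
Some DSIC mechanism has $\loss+U\le m-m\rho/100$.
\end{lemma}
\begin{proof}
Let $b=1/20$. Choose a partition $(S_i)$ of all the items that maximizes
\[
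\sum_i\Big(\sum_{j\in S_i}v_{ij}+b\,(|S_i|-1)^+\Big).
\]
Charge Clarke payments, so that bidder $i$'s utility $u_i$ is the drop in this maximum when he is removed. This affine maximizer is DSIC, and $u_i\ge0$.

Let $a_{ij}=z_{ij}-y_{ij}$. For $s\ge0$ we have $\Pr[a_{ij}>s]=\E(a_{ij}-s)^+=e^{-s}/n$. Also $\Pr[a_{ij}\ge-b]\le e^b/n$. Moving one item lowers the bonus terms by at most $b$ in total, so $j\in S_i$ implies $a_{ij}\ge-b$.

If $j\in S_i$ and $a_{ij}<0$, then $S_i$ contains another item, since otherwise moving $j$ to its highest bidder would improve the objective. The loss on such an item $j$ is at most $b$. Hence
\[
\loss\le b\cdot nm(m-1)\cdot\frac{e^b-1}{n}\cdot\frac{e^b}{n}\le0.003\,m\rho.
\]

Let $E_{ij}$ be the event that the highest bidder for $j$ other than $i$ leads all bidders by more than $b$ on some other item. That bidder then wins the other item. The event is independent of the scores for $j$, and
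\[
\Pr[E_{ij}]=1-(1-e^{-b}/n)^{m-1}\ge0.999\,e^{-b}\rho.
\]
To bound $u_i$, remove $i$ and give each item of $S_i$ to its highest remaining bidder. Each $j\in S_i$ for which $E_{ij}$ holds earns a bonus $b$. So
\[
u_i\le\sum_j(a_{ij}-b\,\one\{E_{ij}\})^++b\sum_{j<l}\one\{a_{ij}\ge-b,\ a_{il}\ge-b\}.
\]
Taking expectations and summing over $i$,
\[
U\le m-m\rho\big(0.999\,e^{-b}(1-e^{-b})-be^{2b}/2\big)\le m-0.018\,m\rho.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:exploss}
Every optimal BIC mechanism and every optimal DSIC mechanism has $\loss\ge m\rho/400000$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:rent} is too lossy here, so we first derive an exact formula for utility. Take a bidder in any BIC mechanism, with scores $z=(z_1,\dots,z_m)$ and with $u,\bar x$ as in Lemma~\ref{lem:rent}. Let $G(t)=1-e^{-t}$, and let $\E_t$ denote expectation given $\max_lz_l\le t$. Then
\begin{align*}
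\frac{d}{dt}\E_tu&=\frac{e^{-t}}{G(t)}\sum_j\E_t\big[u(t,z_{-j})-u(z)\big]
=\frac{e^{-t}}{G(t)}\sum_j\E_t\int_0^t\bar x_j(s,z_{-j})\frac{G(s)}{G(t)}\,ds\\
&=\frac{e^{-t}}{G(t)^{m+1}}\sum_j\E\big[\bar x_j(z)(e^{z_j}-1)\one\{\max\nolimits_lz_l\le t\}\big].
\end{align*}
Integrating over $t\in(0,\infty)$ gives
\begin{equation}\label{eq:exact}
\E u-u(0)=\sum_j\E[\bar x_j(z)g_j(z)],\qquad g_j(z)=(e^{z_j}-1)\,\frac{G(\max_lz_l)^{-m}-1}{m}.
\end{equation}
Let $h(t)=\frac1m\sum_{s=0}^{m-1}G(t)^{-s}$, which is decreasing. Then $0\le g_j(z)\le h(z_j)$, and the second inequality is an equality if $j$ is the favorite.

Let $g_j^*$ be the value of $g_j$ for the highest bidder on $j$. Applying~\eqref{eq:exact} to VCG shows that $\sum_j\E g_j^*=m$. Put $r=m-1$. We have $g_j^*\le G(z_j^*)^{-r}$, and $\E\,G(z_j^*)^{-s}=n/(n-s)$ for $s<n$. Since $(x-2)^+\le(x-1)^2/4$,
\[
\E(g_j^*-2)^+\le\frac14\Big(\frac{n}{n-2r}-\frac{2n}{n-r}+1\Big)=\frac{r^2}{2(n-r)(n-2r)}\le0.0006\,\rho.
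\]
Let $\delta=1/1000$. Let $F_j$ be the event that some bidder $i$ whose favorite is not $j$ has $y_{ij}-\delta<z_{ij}<y_{ij}$. Then
\[
\Pr[F_j]\le n\,\E\big[(e^\delta-1)e^{-y_{ij}}\cdot r\,e^{\delta-y_{ij}}\big]\le0.0021\,\rho.
\]
Outside $F_j$ we have
\[
\sum_ix_{ij}g_j(z_i)+2000\Big(1+z_j^*-\sum_ix_{ij}v_{ij}\Big)\ge\min\{g_j^*,2\}.
\]
Indeed, the second term is at least $2$ if $j$ is unused or its user is at least $\delta$ below the highest bidder. Any other user $i$ either is the highest bidder or has favorite $j$. In the latter case $g_j(z_i)=h(z_{ij})\ge h(z_j^*)\ge g_j^*$.

The left side is always nonnegative. Summing over $j$ and using~\eqref{eq:exact}, every BIC mechanism satisfies
\[
U+2000\,\loss\ge m-m\rho\,(0.0006+2\cdot0.0021)\ge m-m\rho/200.
\]
Maximizing revenue means minimizing $\loss+U$. By Lemma~\ref{lem:bundle}, an optimal mechanism of either class has $\loss+U\le m-m\rho/100$. Subtracting proves the lemma.
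\end{proof}

In this instance, $\gain=m\sum_{s=k+1}^n1/s\le mc/k$. Let $m\le k/1000$ and $c<(m-1)/800000$. Then $n\le2k$, so $\gain<\loss$ by Lemma~\ref{lem:exploss}. For additive bidders this means $\eff(M)<W(k)$. For larger $m$, give value $0$ to all but $\lfloor k/1000\rfloor$ items. This proves the bound $\Omega(\min\{k,m\})$.

The term $\log k$ comes from the example of~\cite{AGM}, which we recall. Let $\psi_1(z)=\min\{z,1\}$, let all other items have value $0$, and put $\alpha=1-1/e$. Labeling everyone by item $1$ in Lemma~\ref{lem:rent} gives $\rev(M)\le\sum_i\E[x_{i1}(\psi_1-\psi_1')(z_{i1})]$. The function $\psi_1-\psi_1'$ is negative on $[0,1)$ and equals $1$ elsewhere. Posting the price $1$ earns $1-\alpha^n$, so an optimal mechanism sells only at value $1$ and has efficiency $1-\alpha^n$. On the other hand,
\[
W(k)=1-\int_0^1(1-e^{-z})^k\,dz\ge1-\frac{e\,\alpha^{k+1}}{k+1}.
\]
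Matching this requires $n-k=\Omega(\log k)$. Together the two examples give the following.

\begin{theorem}[Dominant-Strategy Lower Bound]\label{thm:dsic-lb}
For additive bidders, all $k$ above an absolute constant and all $m\ge2$,
\[
\cd(k,2^{[m]})=\Omega(\log k+\min\{k,m\}).
\]
\end{theorem}

\section{The case of no extra bidders}\label{sec:ratio}

Let $n\ge10m$. Inequality~\eqref{eq:bicloss} holds for optimal mechanisms of both classes. Put $r=\lceil n/2\rceil$. Since $(1+nq)^2(1-q)^{n-r}=O(1)$, it gives $\loss\le O(m/n)\Lambda(r)$. By concavity of the $\psi_j$, the sequence $\Lambda(s)$ is nonincreasing. So~\eqref{eq:W} and~\eqref{eq:Lambda} give
\[
\Wb(n)\ge\sum_{s=1}^r\frac{\Lambda(s)}{s}\ge\Lambda(r)\ln r.
\]
Hence $\loss\le O(m/(n\log n))\,\Wb(n)$. For the converse, the instance of Lemma~\ref{lem:exploss} has $W(n)=\Wb(n)=O(m\log n)$ and $\loss=\Omega(m^2/n)$. These two estimates prove our last theorem.

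\begin{theorem}[Efficiency Ratio]\label{thm:ratio}
Let $m\ge2$ and $n\ge10m$. For every $\I$, every optimal BIC or optimal DSIC mechanism $M$ for $n$ bidders has
\[
\eff(M)\ge\Big(1-O\Big(\frac{m}{n\log n}\Big)\Big)W(n).
\]
If $n\ge1000m$, bidders are additive and $v_{ij}=1+z_{ij}$, then every such mechanism loses an $\Omega(m/(n\log n))$ fraction of $W(n)$.
\end{theorem}

\section{The case of many items}\label{sec:many}

It remains to prove Lemma~\ref{lem:linear}. We use VCG with a limit on the number of winners, in the spirit of the supply-limiting mechanisms of~\cite{RTY}.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $K=2k$ and $N=3000k$. Let $W_K(r)$ be the expected optimal welfare of $r$ bidders when at most $K$ of them may win, and put $\Delta(r)=W_K(r)-W(k)$. VCG over these allocations is DSIC. With $r>K$ bidders its revenue is
\[
W_K(r)-r\big(W_K(r)-W_K(r-1)\big)=W(k)+r(r-1)\Big(\frac{\Delta(r-1)}{r-1}-\frac{\Delta(r)}{r}\Big).
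\]
So it suffices to show that $\Delta(N)/N\le\Delta(K)/K$. Some $r\in(K,N]$ then gives revenue at least $W(k)$, and the seller can ignore all but the first $r$ bidders.

Let $w_j$ be the expected contribution of item $j$ to $W(k)$. By Jensen's inequality, $w_j\le\psi_j(1+\ln k)$. For one random bidder with values $v_j$, and for prices $\pi$, let $u(\pi)=\max_{S\in\I}\sum_{j\in S}(v_j-\pi_j)$. Choose $\pi\ge w$ to minimize the convex function
\[
\sum_j(\pi_j-w_j)+k\,\E u(\pi),
\]
and call the minimum $k\sigma$. If $\sigma=0$, then $u(w)=0$ almost surely, so $\Delta(N)\le0\le\Delta(K)$. Assume that $\sigma>0$.

\emph{A lower bound on $\Delta(K)$.} By the first-order condition at $\pi$, ties in the choice of a maximizing set $S$ can be broken, possibly at random, so that $\Pr[j\in S]\le1/k$, with equality whenever $\pi_j>w_j$. Allocate optimally among $k$ bidders, and let $k$ further bidders each demand their set $S$. Reassign each item that exactly one of them demands to that bidder. All sets stay in $\I$. The two groups are independent, $v_j\ge\pi_j\ge w_j$ for $j\in S$, and $(1-1/k)^{k-1}\ge1/e$. Hence
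\begin{equation}\label{eq:DeltaK}
\Delta(K)\ge\frac ke\,\E\sum_{j\in S}(v_j-w_j)=\frac1e\Big(k\,\E u(\pi)+\sum_j(\pi_j-w_j)\Big)=\frac{k\sigma}{e}.
\end{equation}

\emph{An upper bound on $\Delta(N)$.} Put $a_j=\pi_j+2\sigma$ and $t_j=\E(v_j-a_j)^+$. We have $u(\pi)\ge\max_j(v_j-\pi_j)^+$ and $\E u(\pi)\le\sigma$. So with probability at least $1/2$, no $v_j$ exceeds $a_j$. The outcomes in which exactly one does contribute at least $\frac12\sum_jt_j$ to $\E u(\pi)$. Thus $\sum_jt_j\le2\sigma$.

Let $\mu_j=\E[v_j-a_j\mid v_j>a_j]$, with $\mu_j=0$ if $t_j=0$. We claim that
\[
\mu_j\le\sigma+\eta_j,\qquad\text{where }\eta_j=\pi_j-w_j+e^3kt_j.
\]
This is immediate if $t_j=0$ or $\Pr[v_j>a_j]\ge e^{-3}/k$. Otherwise $\Pr[v_j>a_j]=e^{-z}$ for some $z>3+\ln k$, and $\psi_j(z)=a_j$. Concavity then gives $\mu_j\le\psi_j'(z)\le(a_j-w_j)/2$, which proves the claim.

The mean excess of an MHR variable is nonincreasing in the threshold. Therefore $\E(v_j-a_j-4\mu_j)^+\le e^{-4}t_j$. Put $\pi_j'=\pi_j+4\eta_j$. Then $\pi_j'+6\sigma\ge a_j+4\mu_j$, and so
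\[
\sum_j\E(v_j-\pi_j'-6\sigma)^+\le2e^{-4}\sigma<\frac{\sigma}{20},\qquad\sum_j(\pi_j'-w_j)\le(5+8e^3)k\sigma<170k\sigma.
\]
Let $Y=\max_{S\in\I}\sum_{j\in S}\min\{6\sigma,(v_j-\pi_j)^+\}$. Then $\E Y\le\sigma$, and
\[
u(\pi')\le Y+\sum_j(v_j-\pi_j'-6\sigma)^+.
\]
Let $Y_j$ be the same maximum with item $j$ removed. Then $Y-Y_j$ vanishes for $j$ outside an optimal set, and is at most the term of $j$ otherwise. The Efron--Stein inequality~\cite{ES} gives $\mathrm{Var}\,Y\le\sum_j\E(Y-Y_j)^2\le6\sigma\,\E Y$. Hence $\E Y^2\le7\sigma^2$, and
\[
\E(Y-35\sigma)^+\le\frac{\E Y^2}{140\sigma}\le\frac{\sigma}{20}.
\]
The welfare of an allocation is at most $\sum_j\pi_j'$ plus the sum of $u(\pi')$ over its winners. With at most $K$ winners among $N$ bidders, this gives
\[
\Delta(N)\le170k\sigma+35\sigma K+N\,\E(u(\pi')-35\sigma)^+\le240k\sigma+N\sigma/10.
\]
By~\eqref{eq:DeltaK}, $\Delta(N)/N\le0.18\,\sigma<\sigma/(2e)\le\Delta(K)/K$.
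\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} V.~Abhishek and B.~Hajek. Efficiency loss in revenue optimal auctions. arXiv:1005.1121, 2010.

\bibitem{AGM} G.~Aggarwal, G.~Goel and A.~Mehta. Efficiency of (revenue-)optimal mechanisms. In \emph{EC}, 2009. arXiv:0906.1019.

\bibitem{BCFLW} H.~Beyhaghi, L.~Cai, Y.~Feng, Y.~Li and S.~M.~Weinberg. Competition complexity in multi-item auctions: Beyond VCG and regularity. In \emph{EC}, 2025. arXiv:2506.09291.

\bibitem{BW} H.~Beyhaghi and S.~M.~Weinberg. Optimal (and benchmark-optimal) competition complexity for additive buyers over independent items. In \emph{STOC}, 2019.

\bibitem{BK} J.~Bulow and P.~Klemperer. Auctions versus negotiations. \emph{American Economic Review}, 86(1):180--194, 1996.

\bibitem{CDW} Y.~Cai, N.~R.~Devanur and S.~M.~Weinberg. A duality based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016.

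\bibitem{DDT} C.~Daskalakis, A.~Deckelbaum and C.~Tzamos. Strong duality for a multiple-good monopolist. \emph{Econometrica}, 85(3):735--767, 2017.

\bibitem{DRWX} M.~Derakhshan, E.~Ryu, S.~M.~Weinberg and E.~Xue. Settling the competition complexity of additive buyers over independent items. In \emph{EC}, 2024. arXiv:2403.03937.

\bibitem{EFFTW} A.~Eden, M.~Feldman, O.~Friedler, I.~Talgam-Cohen and S.~M.~Weinberg. The competition complexity of auctions: A Bulow-Klemperer result for multi-dimensional bidders. In \emph{EC}, 2017. arXiv:1612.08821.

\bibitem{ES} B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Annals of Statistics}, 9(3):586--596, 1981.

\bibitem{JMM} P.~Jehiel, M.~Meyer-ter-Vehn and B.~Moldovanu. Mixed bundling auctions. \emph{Journal of Economic Theory}, 134(1):494--512, 2007.

\bibitem{KY} R.~Kleinberg and Y.~Yuan. On the ratio of revenue to welfare in single-parameter mechanism design. In \emph{EC}, 2013.

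\bibitem{Leonard} H.~B.~Leonard. Elicitation of honest preferences for the assignment of individuals to positions. \emph{Journal of Political Economy}, 91(3):461--479, 1983.

\bibitem{Myerson} R.~B.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem{RTY} T.~Roughgarden, I.~Talgam-Cohen and Q.~Yan. Supply-limiting mechanisms. In \emph{EC}, 2012.

\end{thebibliography}

\end{document}
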